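\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\bG}{\overleftarrow{\mathfrak{G}}}
\newcommand{\omk}{\tilde{\omega}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{Back stable Grothendieck polynomials via the staircase basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lam, Lee and Shimozono that back stable
Grothendieck polynomials span a ring. The proof bounds the degree of a product in
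each variable and then reflects the Dynkin diagram. It uses no positivity, and it
treats single and double polynomials together. The identity behind the reflection
also yields the single and double coproduct formulae.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{LLS}, Lam, Lee and Shimozono built a $K$-theory Schubert calculus for the
infinite flag variety on the back stable Grothendieck polynomials $\bG_w$. They
proved that products of these power series expand finitely, and that each $\bG_w$
satisfies a coproduct formula. Here we derive both theorems from classical facts
about ordinary Grothendieck polynomials. We follow the notation of \cite{LLS} but
use none of its results.

\subsection{The ring of back stable Grothendieck polynomials}
Let $W_n$ be the group of permutations of the interval $[1-n,n]$. We show in
Theorem~\ref{T:ring} that for $u,v\in W_n$,
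\begin{equation}\label{E:intro}
  \bG_u(x;a)\,\bG_v(x;a)=\sum_{w\in W_{3n-1}} c^w_{uv}(a)\,\bG_w(x;a),
\end{equation}
where the $c^w_{uv}(a)$ are structure constants of a finite flag variety and
therefore alternate in sign. At $a=0$ this gives \cite[Theorem 8.11]{LLS}. For
general $a$ it gives \cite[Conjecture 8.27]{LLS}, first proved by Anderson
\cite{And}.

The reason for \eqref{E:intro} is as follows. Adding variables on the left makes
the total degree of a Grothendieck polynomial grow, but its degree in each single
variable stays bounded. A product therefore fits under a staircase whose right end
does not move, and this bounds the largest integer moved by $w$. Reflecting the
Dynkin diagram bounds the smallest one.

\subsection{Earlier proofs}
The proof in \cite{LLS} maps the product to symmetric functions and uses Buch's
finiteness theorems for stable Grothendieck polynomials \cite{Bu}. It needs the
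signs of three families of coefficients, one of them supplied by Brion's theorem
\cite{Br}, to exclude cancellation. Anderson \cite{And} reached the double case
through a new equivariant transversality theorem.

The closest work is that of Hardt and Wallach \cite{HW2}, who find the exact range
of integers moved by the permutations in each product. This is finer information
than \eqref{E:intro}. Their proof combines their formula for Schubert polynomials
\cite{HW1}, an analysis of Lenart's expansion of Grothendieck into Schubert
polynomials \cite{Len}, and Brion's theorem. They also deduce finiteness in the
double case from \cite[Theorem 8.11]{LLS}.

The strategy of bounding one side and then reflecting appears in \cite{HW2};
compare also \cite[Theorem 6.13]{Bu}. The tools in \S\ref{S:groth} are classical.
Our contribution is the observation that a degree count gives the one-sided bound,
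uniformly in the number of variables. It replaces all the theorems just listed in
the proof of finiteness, and Buch's theorem that the Grassmannian stable
Grothendieck polynomials span a ring becomes a consequence (Remark~\ref{R:Buch}).

\subsection{Positivity}
Once the $c^w_{uv}(a)$ are identified with structure constants of a finite flag
variety, the assertion about their signs is the theorem of Brion \cite{Br} and its
equivariant form \cite{AGM}. We quote these theorems for that assertion, as
\cite{LLS} does, and do not reprove them. They are used nowhere else.

\subsection{Coproduct formula}
The coproduct formula writes $\bG_w$ in terms of $K$-Stanley functions and finite
Grothendieck polynomials. It is obtained in \cite{LLS} as a limit of a theorem on
affine flag varieties \cite{LLS:coprod}, with the suggestion that a direct proof
should exist. We give one in Theorem~\ref{T:coproduct}. It rests on
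Lemma~\ref{L:cut}, which also supplies the reflection above. That lemma is a form
of a factorization of Fomin and Kirillov \cite[Cor.~5.10]{FK}, in the method of
Fomin and Stanley \cite{FS}. Products of this kind were used in the back stable
setting by Marberg and Pawlowski \cite{MP}.

\section{Grothendieck polynomials}\label{S:groth}

\subsection{Notation}
Let $S_\Z$ be the group generated by the transpositions $s_i=(i,i+1)$ for $i\in\Z$.
For a finite interval $I=[p,q]\subset\Z$, let $S_I=\langle s_p,\dotsc,s_{q-1}\rangle$.
Put $I_n=[1-n,n]$ and $W_n=S_{I_n}$, so that $S_\Z=\bigcup_{n\ge1}W_n$. Write
$s\ominus t=(s-t)/(1-t)$ and $\ominus t=0\ominus t$, and let
\[
  R(a)=\Z[(1-a_k)^{\pm1}\mid k\in\Z],\qquad
  R(x;a)=R(a)[(1-x_k)^{\pm1}\mid k\in\Z].
\]
The \emph{double Grothendieck polynomials} \cite{LaSc} for $S_{[1,n]}$ are
determined by $\G_{w_0}=\prod_{i+j\le n}(x_i\ominus a_j)$ and by
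$\G_{ws_i}=\pi_i\G_w$ for $ws_i<w$, where
\[
  \pi_if=(x_i-x_{i+1})^{-1}(1-s_i)\bigl((1-x_{i+1})f\bigr)
\]
and $s_i$ acts on the $x$ variables. Shifting all indices gives polynomials
$\G^I_w(x;a)\in R(a)[x_k\mid k\in I]$ for $w\in S_I$. The single polynomials are
$\G^I_w(x)=\G^I_w(x;0)$. We abbreviate $\G_w^{(N)}=\G_w^{I_N}(x;a)$.

\subsection{The $0$-Hecke algebra}
For $I=[p,q]$, let $\bA_I$ be the ring generated by $T_p,\dotsc,T_{q-1}$, subject
to the braid relations and $T_i^2=-T_i$. It has a basis $\{T_w\mid w\in S_I\}$, and
\begin{equation}\label{E:Hecke}
  T_uT_v=(-1)^{\ell(u)+\ell(v)-\ell(u*v)}\,T_{u*v},
\end{equation}
where $*$ is the Demazure product. In $\bA_I$ we set $T_i=0$ for all other $i\in\Z$.
We write $\bA_n=\bA_{I_n}$, and we extend scalars as needed.

The element $h_i(t)=1+tT_i$ has inverse $h_i(\ominus t)$. For $k\in\Z$, define
\[
  U_k(t)=\dotsm h_{k+1}(t)h_k(t),\qquad
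  L_k(t)=h_{k-1}(t)h_{k-2}(t)\dotsm,\qquad
  C(t)=U_k(t)L_k(t).
\]
These products are finite, and $C(t)$ does not depend on $k$. For any finite
interval $J$, define
\[
  \bU_J(x)=\prod_{k\in J}U_k(x_k),\qquad
  \bL_J(x)=\prod_{k\in J}L_k(x_k),\qquad
  \bC_J(x)=\prod_{k\in J}C(x_k),
\]
with $k$ increasing from left to right.

\begin{prop}[Fomin--Kirillov \cite{FK,FK2}]\label{P:FK}
In $\bA_I$ we have $C(s)C(t)=C(t)C(s)$. For $J\supset I$, we have
\begin{equation}\label{E:FK}
  \sum_{w\in S_I}\G^J_w(x)\,T_w=\bU_J(x),\qquad
  \sum_{w\in S_I}\G^J_w(x;a)\,T_w=\bU_J(a)^{-1}\bU_J(x).
\end{equation}
\end{prop}

Fomin and Kirillov state \eqref{E:FK} for $I=J$, with $\ominus a$ as the second
alphabet. The general case is its image under the homomorphism $\bA_J\to\bA_I$
given by $T_i\mapsto T_i$, which kills $T_w$ for $w\notin S_I$.

\subsection{Back stable Grothendieck polynomials}
In $\bA_{[p,q]}$ we have $U_k=1$ for $k\ge q$. By \eqref{E:FK}, the polynomial
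$\G_w^J(x;a)$ is therefore unchanged when $J$ is extended to the right. The
\emph{back stable double Grothendieck polynomial} is the coefficientwise limit
\[
  \bG_w(x;a)=\lim_{N\to\infty}\G_w^{(N)}
\]
in the ring of formal power series in all the $x_k$ and $a_k$. The limit exists
because each factor in \eqref{E:FK} involves one variable and has constant term
$1$. The single version is $\bG_w=\bG_w(x;0)$.

\begin{lem}\label{L:basic}
Let $w\in W_n$ and $N\ge n$.
\begin{enumerate}
\item For $k\le n$, the degree of $\G_w^{(N)}$ in $x_k$ is at most
$\min(2n-1,\,n-k)$. The variables $x_k$ with $k>n$ do not occur.
\item Setting $x_k=a_k$ for all $k\le -n$ sends $\G_w^{(N)}$, and hence
$\bG_w(x;a)$, to $\G_w^{(n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Use \eqref{E:FK} with $I=I_n$ and $J=I_N$. The variable $x_k$ occurs only in
$U_k(x_k)$, which has one linear factor for each $i$ with $\max(k,1-n)\le i\le n-1$.
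This gives (1). For (2), write $\bU_{I_N}=\bU_{[1-N,-n]}\bU_{I_n}$. After the
substitution, the two copies of $\bU_{[1-N,-n]}$ in
$\bU_{I_N}(a)^{-1}\bU_{I_N}(x)$ cancel.
\end{proof}

\subsection{The staircase basis}
A \emph{staircase monomial} for $I=[p,q]$ is a monomial $\prod_{k\in I}x_k^{e_k}$
with $0\le e_k\le q-k$ for all $k$. We use two textbook facts
\cite[Chapters IV and V]{Mac}:
\begin{enumerate}
\item[(S1)] The Schubert polynomials for $S_I$ are a $\Z$-basis of the span of the
staircase monomials.
\item[(S2)] The staircase monomials are a basis of $\Z[x_k\mid k\in I]$ over the
subring of symmetric polynomials.
\end{enumerate}
Let $M_I$ be the $R(a)$-span of the staircase monomials, and define
\[
  K_I=R(a)[x_k\mid k\in I]\big/
  \bigl(f(x)-f(a)\mid f\text{ symmetric in the variables indexed by }I\bigr).
\]
Write $K_N=K_{I_N}$. Each $1-x_k$ is a unit of $K_I$, since
$\prod_{k\in I}(1-x_k)=\prod_{k\in I}(1-a_k)$ there.

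\begin{lem}\label{L:staircase}
Each of the families $\{\G^I_w(x)\}$ and $\{\G^I_w(x;a)\}$, indexed by $w\in S_I$,
is an $R(a)$-basis of $M_I$ and of $K_I$.
\end{lem}
\begin{proof}
By \eqref{E:FK}, $\G_w^I(x)$ lies in $M_I$. It is the Schubert polynomial of $w$
plus terms of degree greater than $\ell(w)$ \cite{LaSc}. So (S1) and
unitriangularity show that the first family is a basis of $M_I$. By \eqref{E:FK}
again, the second family is obtained from the first by an invertible matrix over
$R(a)$, namely that of left multiplication by $\bU_I(a)^{-1}$. Finally,
$M_I\to K_I$ is an isomorphism by (S2).
\end{proof}

Lemmas~\ref{L:basic}(2) and~\ref{L:staircase} show that the $\bG_w(x;a)$ are
linearly independent over $R(a)$, and that the $\bG_w$ are linearly independent
over $\Z$.

\subsection{Conjugation automorphism}
Let $\omega$ be the automorphism $s_i\mapsto s_{-i}$ of $S_\Z$. It is conjugation by
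the map $k\mapsto 1-k$, so it preserves each $W_n$. For an interval $J$, put
$\omega J=\{1-k\mid k\in J\}$. Define a ring automorphism $\omk$ of
$R(x;a)\otimes\bA_n$ by
\[
  \omk(x_k)=\ominus x_{1-k},\qquad \omk(a_k)=\ominus a_{1-k},\qquad
  \omk(T_i)=T_{-i}.
\]

\begin{lem}\label{L:cut}
For every finite interval $J$, we have in $R(x;a)\otimes\bA_n$
\[
  \bU_J(x)=\bC_J(x)\;\omk\bigl(\bU_{\omega J}(x)\bigr),
\]
and likewise with $a$ in place of $x$.
\end{lem}
\begin{proof}
For $j<k$, the factor $L_j$ involves only $T_i$ with $i\le k-2$, so it commutes with
$U_k$. Hence $\bC_J(x)=\prod_{k\in J}U_k(x_k)L_k(x_k)=\bU_J(x)\bL_J(x)$. Also
\[
  \omk\bigl(U_{1-k}(x_{1-k})\bigr)
  =\dotsm h_{k-2}(\ominus x_k)\,h_{k-1}(\ominus x_k)=L_k(x_k)^{-1}.
\]
Multiplying over $k\in J$ in decreasing order gives
$\omk(\bU_{\omega J}(x))=\bL_J(x)^{-1}$.
\end{proof}

The next statement is the well-known self-duality of the flag variety.

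\begin{cor}\label{C:dual}
For $w\in W_N$, the elements $\omk(\G_w^{(N)})$ and $\G^{(N)}_{\omega(w)}$ have the
same image in $K_N$.
\end{cor}
\begin{proof}
Work in $\bA_N$ with $J=I_N=\omega J$. By Lemma~\ref{L:cut},
\[
  \omk\bigl(\bU_J(a)^{-1}\bU_J(x)\bigr)
  =\bU_J(a)^{-1}\,\bC_J(a)\bC_J(x)^{-1}\,\bU_J(x).
\]
The factors of $\bC_J(x)$ commute, so its coefficients are symmetric polynomials.
Thus $\bC_J(x)=\bC_J(a)$ over $K_N$. Now take the coefficient of $T_{\omega(w)}$,
using \eqref{E:FK}.
\end{proof}

\section{The ring of back stable Grothendieck polynomials}

\subsection{Finiteness}

\begin{thm}\label{T:ring}
Let $u,v\in W_n$ and $m=3n-1$. There are unique $c^w_{uv}(a)\in R(a)$ such that
\begin{equation}\label{E:ring}
  \bG_u(x;a)\,\bG_v(x;a)=\sum_{w\in W_m}c^w_{uv}(a)\,\bG_w(x;a),
  \qquad\text{and hence}\qquad
  \bG_u\bG_v=\sum_{w\in W_m}c^w_{uv}(0)\,\bG_w.
\end{equation}
In particular, $\bigoplus_{w\in S_\Z}R(a)\bG_w(x;a)$ and
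$\bigoplus_{w\in S_\Z}\Z\bG_w$ are rings. Moreover, with
$\epsilon=(-1)^{\ell(u)+\ell(v)-\ell(w)}$, we have
\begin{equation}\label{E:signs}
  \epsilon\,c^w_{uv}(0)\in\Z_{\ge0},\qquad
  \epsilon\,c^w_{uv}(a)\in\Z_{\ge0}[-(a_j\ominus a_i)\mid i<j].
\end{equation}
\end{thm}

\begin{proof}[Proof of \eqref{E:ring}]
Fix $N\ge m$. By Lemma~\ref{L:basic}(1), the product $\G_u^{(N)}\G_v^{(N)}$
involves only the $x_k$ with $1-N\le k\le n$, and its degree in such an $x_k$ is at
most
\[
  (2n-1)+(n-k)=m-k.
\]
So it lies in $M_{[1-N,m]}$. Since $\G_w^{[1-N,m]}(x;a)=\G_w^{(N)}$ for
$w\in S_{[1-N,m]}$, Lemma~\ref{L:staircase} gives an identity of polynomials
\begin{equation}\label{E:right}
  \G_u^{(N)}\G_v^{(N)}=\sum_{w\in S_{[1-N,m]}}c^w_N\,\G_w^{(N)},
  \qquad c_N^w\in R(a).
\end{equation}

The same holds for the pair $\omega(u),\omega(v)\in W_n$. Apply $\omk$ to that
identity and pass to $K_N$. By Corollary~\ref{C:dual}, we obtain an expansion of
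$\G_u^{(N)}\G_v^{(N)}$ in $K_N$ indexed by $\omega(S_{[1-N,m]})=S_{[1-m,N]}$. The
$\G_w^{(N)}$ with $w\in W_N$ are a basis of $K_N$, so this expansion agrees with
\eqref{E:right}. Therefore $c^w_N=0$ unless
\[
  w\in S_{[1-N,m]}\cap S_{[1-m,N]}=W_m.
\]

Now set $x_k=a_k$ for $k\le-m$ in \eqref{E:right}. By Lemma~\ref{L:basic}(2), this
replaces every $\G^{(N)}$ by $\G^{(m)}$. Linear independence gives $c_N^w=c_m^w$.
Put $c^w_{uv}(a)=c^w_m$ and let $N\to\infty$ in \eqref{E:right}. Uniqueness holds
because the $\bG_w(x;a)$ are linearly independent.
\end{proof}

\subsection{Signs}
The ring $K_m$ is the torus-equivariant $K$-theory of the variety of complete flags
in $\mathbb{C}^{2m}$, with scalars extended to $R(a)$. The element $\G_w^{(m)}$ is
the class of the structure sheaf of the Schubert variety of codimension $\ell(w)$
indexed by $w$ \cite{LaSc,FL}. Setting $a=0$ gives ordinary $K$-theory. In these
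coordinates the positivity theorems read as follows.

\begin{prop}[Brion \cite{Br}; Anderson--Griffeth--Miller \cite{AGM}]\label{P:signs}
For $u,v,w\in W_m$, the coefficient of $\G_w^{(m)}$ in the product
$\G_u^{(m)}\G_v^{(m)}\in K_m$, multiplied by $(-1)^{\ell(u)+\ell(v)-\ell(w)}$, is
nonnegative at $a=0$ and lies in $\Z_{\ge0}[-(a_j\ominus a_i)\mid i<j]$.
\end{prop}

\begin{proof}[Proof of \eqref{E:signs}]
By \eqref{E:right} with $N=m$, this coefficient is $c^w_{uv}(a)$.
\end{proof}

\begin{ex}
Let $n=1$, $u=v=s_0$ and $a=0$. Then $m=2$. With $y=x_{-1}$ and $z=x_0$, the
identity \eqref{E:right} for $N=2$ is
\[
  (y+z-yz)^2=(y^2+yz+z^2-y^2z-yz^2)+yz-(y^2z+yz^2-y^2z^2).
\]
Thus $\bG_{s_0}^2=\bG_{s_1s_0}+\bG_{s_{-1}s_0}-\bG_{s_{-1}s_1s_0}$.
\end{ex}

\begin{rem}
The number $3n-1$ cannot be lowered. If $u=v$ is the longest element of $W_n$, then
$\G_u^{I_n}(x)=\prod_{k\in I_n}x_k^{n-k}$, so $\bG_u\bG_v$ has degree at least $4n-2$
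in $x_{1-n}$. By Lemma~\ref{L:basic}(1), each $\bG_w$ with $w\in W_{3n-2}$ has
degree at most $4n-3$ in that variable.
\end{rem}

\begin{rem}\label{R:Buch}
Passing to the limit in the defining recursion shows that $\pi_i\bG_w$ is
$\bG_{ws_i}$ if $ws_i<w$, and is $\bG_w$ otherwise. Also $\pi_if=f$ if and only if
$s_if=f$. So a finite combination of the $\bG_w$ is $s_i$-invariant exactly when
every $w$ occurring in it has $ws_i>w$. By Theorem~\ref{T:ring}, the $\bG_w$ with
$ws_i>w$ for all $i\ne0$ span a ring. These series are the stable Grothendieck
polynomials $G_\lambda$, and the ring is Buch's $\Gamma$ \cite{Bu}.
\end{rem}

\section{Coproduct formula}

\subsection{Double $K$-Stanley functions}
We recall the definitions from \cite[\S\S4--5]{LLS}. Let
$S_+=\langle s_i\mid i>0\rangle$, $S_-=\langle s_i\mid i<0\rangle$ and
$S_{\ne0}=S_-\times S_+$. For $v\in S_+$, let $\G_v(x;a)=\G_v^{[1,n]}(x;a)$ with $n$
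large. For $v\in S_-$, let $\G_v(x;a)=\omk(\G_{\omega(v)}(x;a))$. For
$v\in S_{\ne0}$, multiply the polynomials of its two components.

The series $p_r=\sum_{k\le0}(x_k^r-a_k^r)$, $r\ge1$, are algebraically independent
over the polynomials in $x$ and $a$. Let $\hat R$ be the graded completion of
$\Q[p_r,x_k,a_k\mid r\ge1,\ k\in\Z]$, viewed as a ring of power series. Define
continuous homomorphisms $\eta_a$ and $\Delta$ on $\hat R$, linear over the $a$
variables, by
\[
  \eta_a(p_r)=p_r,\quad \eta_a(x_k)=a_k,\qquad
  \Delta(p_r)=p_r\otimes1+1\otimes p_r,\quad \Delta(x_k)=1\otimes x_k.
\]
Here the tensor product is completed and is taken over the $a$ variables. We will
see in \eqref{E:triple} that $\bG_w(x;a)\in\hat R$. The \emph{double $K$-Stanley
function} is $G_w(x||a)=\eta_a(\bG_w(x;a))$. At $a=0$ it becomes the
\emph{$K$-Stanley function} $G_w$.

\subsection{The two expansions}

\begin{thm}\label{T:coproduct}
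For $w\in S_\Z$, we have
\begin{align}
  \bG_w(x;a)&=\sum_{\substack{u*v=w\\ v\in S_{\ne0}}}
    (-1)^{\ell(u)+\ell(v)-\ell(w)}\,G_u(x||a)\,\G_v(x;a),\label{E:little}\\
  \Delta(\bG_w(x;a))&=\sum_{u*v=w}
    (-1)^{\ell(u)+\ell(v)-\ell(w)}\,G_u(x||a)\otimes\bG_v(x;a).\label{E:big}
\end{align}
Setting $a=0$ gives the same formulae for $\bG_w$, $G_u$ and $\G_v(x)$.
\end{thm}

\begin{proof}
Choose $n$ with $w\in W_n$ and work in $\bA_n$. If $u*v=w$ then $u,v\in W_n$. Put
\[
  P(x)=\omk\bigl(\bU_{[1,n]}(x)\bigr)\,\bU_{[1,n]}(x).
\]
The first factor involves only $T_i$ with $i<0$, and the second only $T_i$ with
$i>0$. These two sets of generators commute, so \eqref{E:FK} and its image under
$\omk$ give
\[
  P(a)^{-1}P(x)=\sum_{v\in W_n\cap S_{\ne0}}\G_v(x;a)\,T_v.
\]

Let $N\ge n$ and $J=[1-N,0]$. Since $\bU_{\omega J}=\bU_{[1,N]}=\bU_{[1,n]}$,
Lemma~\ref{L:cut} gives $\bU_{I_N}(x)=\bC_J(x)P(x)$. Write
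$\log C(t)=\sum_{r\ge1}\kappa_rt^r$. The elements $\kappa_r\in\Q\otimes\bA_n$ commute
by Proposition~\ref{P:FK}. Hence, as $N\to\infty$,
\[
  \bC_J(a)^{-1}\bC_J(x)
  =\exp\Bigl(\sum_{r\ge1}\kappa_r\sum_{k\in J}(x_k^r-a_k^r)\Bigr)
  \longrightarrow E:=\exp\Bigl(\sum_{r\ge1}\kappa_r\,p_r\Bigr).
\]
Taking the limit in \eqref{E:FK}, and then applying $\eta_a$, we obtain
\begin{equation}\label{E:triple}
  \sum_{v\in W_n}\bG_v(x;a)\,T_v=P(a)^{-1}E\,P(x),\qquad
  \sum_{u\in W_n}G_u(x||a)\,T_u=P(a)^{-1}E\,P(a).
\end{equation}
By \eqref{E:Hecke}, formula \eqref{E:little} is the coefficient of $T_w$ in
\[
  P(a)^{-1}E\,P(x)=\bigl(P(a)^{-1}E\,P(a)\bigr)\bigl(P(a)^{-1}P(x)\bigr).
\]
Next, $\Delta(E)=E'E''$, where $E'$ and $E''$ are obtained from $E$ by replacing
$p_r$ with $p_r\otimes1$ and $1\otimes p_r$ respectively. Writing $x_k$ for
$1\otimes x_k$, formula \eqref{E:big} is the coefficient of $T_w$ in
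\[
  P(a)^{-1}E'E''P(x)=\bigl(P(a)^{-1}E'P(a)\bigr)\bigl(P(a)^{-1}E''P(x)\bigr).
  \qedhere
\]
\end{proof}

\begin{ex}
Let $a=0$. The coefficient of $T_1$ in $P(x)$ is $x_1$, and that of $T_{-1}$ is
$\ominus x_0$. For $n\ge2$, both coefficients in $E$ equal
$G=1-\prod_{k\le0}(1-x_k)$. So \eqref{E:triple} gives $\bG_{s_1}=G+x_1-Gx_1$ and
$\bG_{s_{-1}}=G\ominus x_0$.
\end{ex}

\end{document}
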